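\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent\underline{\it #1}~:~}
\begin{document}

\begin{center}
{\LARGE \bf Predestined Dark Matter to All Orders\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3in}

\begin{abstract}
A multiplet added to a gauge extension of the standard model (SM) may have a
dark symmetry which is not imposed. The operator dimension $D$ at which this
symmetry is lost is obtained in closed form in the four minimal left-right
models, for colorless scalar and fermion multiplets of any size which have a
neutral member with $|Y|\le 1/2$. A real scalar always has $D\le5$, and a
Majorana fermion is either exactly stable or has $D\le8$. Both bounds are
attained. A ceiling of this kind is then shown to exist in \underline{every}
gauge extension: the dark symmetry is reduced to the part enforced by the gauge
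center and fermion parity at a dimension which is bounded independently of the
non-Abelian representation. Earlier lists of candidates are corrected, and new
candidates are found.
\end{abstract}

\head{Introduction}
Some symmetries of a gauge theory follow from its particle content alone. They
usually last only up to some operator dimension. In the SM, lepton number is
lost at dimension five and baryon number at dimension six. Such a symmetry may
also protect dark matter, as it does for a large enough electroweak
multiplet~\cite{cfs}. Ma~\cite{ma} emphasized that small multiplets will do if
the gauge group is enlarged. He called this dark matter predestined, and listed
candidates in left-right and $U(1)$ extensions by inspecting their
renormalizable couplings.

Suppose the symmetry fails at dimension $D$, with cutoff $\Lambda$ and all other
scales near $M$. Dimensional analysis suggests a width
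$M(M/\Lambda)^{2D-8}/8\pi$. For $M=1$ TeV and $\Lambda$ at the Planck scale, the
lifetime is of order $10^6$ s if $D=5$ and $10^{38}$ s if $D=6$. What is the
value of $D$ for a given multiplet, and can it be raised at will by making the
multiplet larger?

Parts of the answer are known. A residual gauge parity gives exact
stability~\cite{kw}, and this has been applied to left-right models with Higgs
triplets~\cite{hp,gh,bfhm}. For Higgs doublets, operators linear in the new field
have been tabulated for multiplets of a single $SU(2)$ up to
quintets~\cite{kn}, and recently for fermions up to bitriplets in a model with no
scalar bidoublet~\cite{bhw}. In the SM itself, Di Luzio, Gr\"ober, Kamenik and
Nardecchia~\cite{dgkn} found that an operator cubic in the new field may come
first, so that the scalar septet fails at dimension five. Their observation is
the starting point for the treatment of nonlinear operators here. Hilbert series
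have also been used to test the accidental symmetries of a given set of
fields~\cite{glmq}.

In this paper, finite lists are replaced by formulas for multiplets of any size,
with all operators taken into account, including those with derivatives, field
strengths, quarks, or many copies of the new field. The second question is then
answered in the negative for an arbitrary gauge group, at fixed Abelian charges.
The $U(1)$ extensions of Ref.~\cite{ma} are treated last.

\head{Minimal Left-Right Extensions}
The fields of a gauge extension, including its field strengths, will be called
base fields. Add one irreducible multiplet $X$, of mass dimension $\Delta=1$
(scalar) or $\Delta=3/2$ (fermion). It is a real scalar or Majorana fermion if
its representation is real, and a complex scalar or Dirac fermion otherwise. The
\emph{dark symmetry at order $d$} is the group of phase rotations of $X$ alone
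(signs, if $X$ is self-conjugate) which preserve all gauge- and Lorentz-invariant
operators of dimension at most $d$. Let $D$ be the lowest order at which it is
trivial. Then $X$ is predestined in the sense of Ref.~\cite{ma} if $D\ge5$.

Consider $SU(3)_C\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with color labels
suppressed. There are three families of quark doublets with $B-L=1/3$, and of
leptons $\ell_L\sim(2,1,-1)$ and $\ell_R\sim(1,2,-1)$. The scalars are chosen from
\begin{equation}
\begin{gathered}
\eta\sim(2,2,0),\quad \Phi_L\sim(2,1,1),\quad \Phi_R\sim(1,2,1),\\
\xi_L\sim(3,1,2),\quad \xi_R\sim(1,3,2).
\end{gathered}
\end{equation}
The bidoublet is complex as usual, so that $\eta$ and
$\tilde\eta=\sigma_2\eta^*\sigma_2$ are independent. The four models of
Ref.~\cite{ma} are
\begin{equation}
{\rm I}:\ \eta,\Phi_R,\Phi_L;\qquad {\rm II}:\ \eta,\Phi_R;\qquad
{\rm III}:\ \eta,\xi_R,\xi_L;\qquad {\rm IV}:\ \eta,\xi_R.
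\end{equation}
Let $X\sim(p+1,q+1,b)$ be colorless, with isospins $j_L=p/2$ and $j_R=q/2$, and
take $b\ge0$. It is assumed to have a neutral member, which means that
\begin{equation}
b\le p+q,\qquad p+q+b\ \hbox{is an even integer}.
\end{equation}
There is a neutral member with $|Y|\le1/2$ exactly when $b\le q+1$.

In models III and IV all base fields are even under
\begin{equation}
R=(-1)^{3(B-L)+F},\label{R}
\end{equation}
where $F$ is fermion number. Hence $D=\infty$ there if $b+2\Delta$ is
odd~\cite{hp,gh}. This known case is set aside in the formulas which follow.

Let $d_1$ be the lowest dimension of an operator linear in $X$. In models I and
II, for any $X$ other than a Majorana fermion, define
$\mu=\max\{p,\,q,\,(p+q+b)/2\}$. The result is
\begin{align}
{\rm I}:&\quad d_1=\lceil\Delta+\mu\rceil,\label{I}\\
{\rm II}:&\quad d_1=\Big\lceil\Delta+\max\Big\{\mu,\ \frac{\mu+p+b}{2},\
p+b-3\Big\}\Big\rceil.\label{II}
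\end{align}
A Majorana singlet has $d_1=4$, and any other Majorana multiplet has
\begin{equation}
{\rm I}:\ d_1=2+\max\Big\{p,\,q,\,\frac{p+q}{2}+1\Big\},\qquad
{\rm II}:\ d_1=\max\{p+3,\,q+2\}.\label{Maj}
\end{equation}
In models III and IV, define $s=(q-p-b)/2$. Let $\sigma=0$ if $X$ is a scalar and
$s$ is even, and $\sigma=1$ otherwise. Then
\begin{align}
{\rm III}:&\quad d_1=\Delta+\frac{p+q}{2}+\sigma,\label{III}\\
{\rm IV}:&\quad d_1=\Delta+\max\Big\{\frac{p+q}{2}+\sigma,\ p+\frac b2\Big\}.
\label{IV}
\end{align}

Next let $d_3$ be the lowest dimension of an operator with an odd number, three
or more, of factors $X$ or $X^\dagger$. Let $\epsilon=0$ or $1$ for even or odd
$p$. For $b>0$, its values are
\begin{equation}
\begin{array}{c|ccc}
d_3&{\rm I}&{\rm II}&{\rm III,\ IV}\\ \hline
\hbox{scalar}&b+3&b+3+\epsilon&b/2+3+\epsilon\\
\hbox{fermion}&b+5&b+5&(b+11)/2
\end{array}\label{d3}
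\end{equation}
These hold for all multiplets in models I and III. In models II and IV they hold
for $b\le q+1$, and are lower bounds otherwise. For a real scalar in any of the
four models,
\begin{equation}
d_3=\begin{cases}
3,& j_L,j_R\ \hbox{integers with even sum},\\
4,& j_L,j_R\ \hbox{half-integers},\\
5,& j_L,j_R\ \hbox{integers with odd sum}.
\end{cases}\label{d3real}
\end{equation}
For a Majorana fermion in models I and II,
\begin{equation}
d_3=\begin{cases}
8,&\hbox{model II with $j_R=0$ and $j_L$ odd},\\
7,&\hbox{otherwise}.
\end{cases}\label{d3maj}
\end{equation}
Wherever $d_3$ is given exactly above,
\begin{equation}
D=\min\{d_1,d_3\}.\label{D}
\end{equation}
These formulas are derived in the next two sections. For triplets, quartets and
quintets of a single $SU(2)$ in model II, the values of $d_1$ agree with Table I
of Ref.~\cite{kn}.

Consider first a real scalar. Equation~(\ref{d3real}) shows that $D\le5$ however
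large it is. Suppose $j_L$ and $j_R$ are integers with odd sum. If the sum is 1,
then $d_1=3$. If it is at least 3, then $\mu\ge4$ and $\sigma=1$, so that
$d_1\ge5$. Hence in all four models, \emph{a real scalar is predestined if and
only if $j_L$ and $j_R$ are integers whose sum is odd and at least 3, and then
$D=5$.} The triplet $\chi_L\sim(3,1,0)$ proposed in Ref.~\cite{ma} is excluded by
the coupling ${\rm Tr}(\eta^\dagger\chi_L\eta)$, which already appears in
Refs.~\cite{gh,kn}. The criterion also amends Ref.~\cite{gh}, where $(5,5,0)$ and
the multiplets with an integer isospin above 2 are taken to be stable at the
renormalizable level. In fact $(5,5,0)$ and $(9,1,0)$ have cubic self-couplings.
On the other hand, $(5,3,0)$ and $(3,5,0)$, counted there as unstable, are
predestined.

Consider next a Majorana fermion in models I and II. It has $D\le7$ and $D\le8$
respectively, with equality for $(7,1,0)$. The triplet $\Sigma_L\sim(3,1,0)$ has
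only $D=5$ in model II, so neither candidate of Ref.~\cite{ma} for that model
survives dimension five. The bitriplet, which lasts until dimension six without
$\eta$~\cite{bhw}, has $D=5$ in its presence. The smaller multiplet $(4,2,0)$
reaches $D=6$ in model II.

Complex scalars can survive dimension five in models I and II, even though no
gauge parity is left. Take $b\le q+1$. Then $d_3\ge6$ requires $b\ge2$, and so
$q\ge1$. With at most six components, the possibilities are $(2,2,2)$ and
$(2,3,3)$, which have $d_1\le5$, and $p=0$, for which $d_1=q+1$. The smallest
solutions are therefore the sextets $(1,6,3)$ and $(1,6,5)$. The neutral member
of the latter is an SM singlet with the lowest $T_{3R}$. The term
$(X^\dagger T_R^aX)(\Phi_R^\dagger\sigma^a\Phi_R)$ gives squared masses linear in
$T_{3R}$, and makes this member the lightest for one sign of its coefficient.
Some values of $D$ are collected in Table 1.

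\begin{table}[htb]
\caption{Dimension $D$ at which the dark symmetry is lost. Named fields are those
of Ref.~\cite{ma}.}
\begin{center}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
type & multiplet & I & II & III & IV\\ \hline
Majorana & $S\,(1,1,0)$, $\psi\,(2,2,0)$, $\Sigma_R\,(1,3,0)$
 &4&4&$\infty$&$\infty$\\
 & $\Sigma_L\,(3,1,0)$ &4&5&$\infty$&$\infty$\\
 & $(3,3,0)$ &5&5&$\infty$&$\infty$\\
 & $(4,2,0)$ &5&6&$\infty$&$\infty$\\
 & $(1,5,0)$ &6&6&$\infty$&$\infty$\\
 & $(5,1,0)$ &6&7&$\infty$&$\infty$\\
 & $(7,1,0)$ &7&8&$\infty$&$\infty$\\ \hline
Dirac & $(4,1,1)$ &5&5&4&5\\
 & $(1,5,4)$ &6&6&$\infty$&$\infty$\\ \hline
real scalar & $\chi_L\,(3,1,0)$, $\chi_R\,(1,3,0)$ &3&3&3&3\\
 & $(5,5,0)$, $(9,1,0)$ &3&3&3&3\\
 & $(5,3,0)$, $(3,5,0)$, $(7,1,0)$ &5&5&5&5\\ \hline
complex scalar & $(1,6,3)$, $(1,6,5)$ &6&6&$\infty$&$\infty$\\ \hline
\end{tabular}
\end{center}
\end{table}

\head{Linear Operators}
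After integration by parts, a linear operator is $X^\dagger{\cal O}$ or its
conjugate, where ${\cal O}$ is made of base fields and has the gauge quantum
numbers of $X$. Let $\delta$ be the dimension of ${\cal O}$. Note that
$\Delta+\delta$ is an integer.

Lower bounds are obtained as follows. Give each field component the weights
$(\hat p,\hat q,\hat b)=(2T_{3L},2T_{3R},B-L)$. For a linear function $w$ of these
weights, define the \emph{excess} of a component as its dimension minus its value
of $w$. Each derivative adds 1 to the excess. The highest component of ${\cal O}$
contains a nonzero monomial of total weight $(p,q,b)$, so that
\begin{equation}
\delta=w(p,q,b)+\hbox{(sum of the excesses in that monomial)}.
\end{equation}
For every $w$ used below, no excess is negative unless this is stated.

Upper bounds come from multiplying highest components. Those needed are listed
here with their weights, a change of sign in $B-L$ being obtained from the
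conjugate multiplet:
\begin{equation}
\begin{aligned}
\hbox{dimension }1:&\quad \eta\,[1,1,0],\ \ \Phi_L[1,0,\pm1],\ \
 \Phi_R[0,1,\pm1],\\
&\quad \xi_L[2,0,\pm2],\ \ \xi_R[0,2,\pm2];\\
\hbox{dimension }3/2:&\quad \ell_L[1,0,\pm1],\ \ \ell_R[0,1,\pm1];\\
\hbox{dimension }2:&\quad \rho_L=(\eta\tilde\eta)[2,0,0],\ \
 \rho_R=(\eta\tilde\eta)[0,2,0],\\
&\quad (\eta\Phi_R)[1,0,\pm1],\ \ (\eta\xi_R)[1,1,\pm2].
\end{aligned}
\end{equation}
A product of highest components is again a highest component. It is nonzero
provided that its fermionic part is nonzero.

\medskip\noindent{\it Model I.}
Take $w=\hat p$, $\hat q$ and $(\hat p+\hat q+\hat b)/2$ in turn. Each fermion has
excess at least $1/2$. If the monomial has $f$ fermions, then
\begin{equation}
\delta\ge\mu+f/2.\label{mu}
\end{equation}
For scalar $X$, the value $\delta=\mu$ is attained by
\begin{equation}
\begin{aligned}
&\eta^{(p+q-b)/2}\,\Phi_L^{(b+p-q)/2}\,\Phi_R^{(b+q-p)/2}&&(|p-q|\le b),\\
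&\eta^q\,\Phi_L^b\,\rho_L^{(p-q-b)/2}&&(p-q>b),\\
&\eta^p\,\Phi_R^b\,\rho_R^{(q-p-b)/2}&&(q-p>b).
\end{aligned}\label{mono}
\end{equation}
For Dirac $X$, replace one of the $b$ doublets by a lepton of the same weight, at
a cost of $1/2$. This proves Eq.~(\ref{I}).

\medskip\noindent{\it Model II.}
Take $w=\hat p+\hat b$. The only negative excess is $-1/2$, for $e_L^\dagger$
without derivatives. Let $t$ be the number of such factors. With three families
and two spin states, Fermi statistics gives $t\le6$. Thus
\begin{equation}
\delta\ge p+b-t/2\ge p+b-3,\qquad \delta\ge\mu+t/2.
\end{equation}
Averaging the two bounds which contain $t$ gives $\delta\ge(\mu+p+b)/2$. Hence
$d_1$ is at least as large as in Eq.~(\ref{II}).

The monomial~(\ref{mono}) contains $n_L=\max\{0,p+b-\mu\}$ factors $\Phi_L$. Let
$t$ now be the largest integer not above $\min\{n_L,6\}$ which is even for scalar
$X$ and odd for fermion $X$. Replace $t$ of these factors by $e_L^\dagger$,
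contracted in pairs within a family, and the others by $(\eta\Phi_R)$. The
dimension is $\mu+n_L-t/2$. This exceeds the maximum in Eq.~(\ref{II}), which is
$\mu+\max\{n_L/2,n_L-3\}$, by at most $1/2$. If $n_L=0$ and $X$ is a fermion,
replace one $\Phi_R$ by $\ell_R$ instead. This proves Eq.~(\ref{II}).

\medskip\noindent{\it Majorana fermions in models I and II.}
Here ${\cal O}$ is odd under the parity~(\ref{R}), and the only odd base fields
are $\Phi_{L,R}$. The monomial thus contains a scalar doublet as well as a
fermion. For a singlet this gives $\delta\ge5/2$, attained by $\ell_R\Phi_R$. In
general, $w=\hat p$, $\hat q$ and $(\hat p+\hat q)/2$ give $\delta\ge p+1/2$,
$q+1/2$ and $(p+q+3)/2$. In model II the doublet is $\Phi_R$, so the first bound
improves to $p+3/2$. To attain these, take Eq.~(\ref{mono}) for $(p,q,2)$ and
replace one doublet, a $\Phi_L$ if there is one, by the corresponding lepton of
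opposite $B-L$. In model II replace any remaining $\Phi_L$ by $(\eta\Phi_R)$. This
proves Eq.~(\ref{Maj}).

\medskip\noindent{\it Model III.}
Recall that $b$ is now even for a scalar and odd for a fermion. Take
$w=(\hat p+\hat q)/2$. Fermions, field strengths and derivatives have excess at
least 1. If $\delta=(p+q)/2$, the monomial therefore contains only scalars. The
number of bidoublets is congruent to $p$ modulo 2, and the number of triplets to
$b/2$. Then $(p+q)/2\equiv p+b/2$, so $s$ is even. In all cases
$\delta\ge(p+q)/2+\sigma$.

For a scalar with $s$ even, use
$\eta^\epsilon\xi_L^{(p-\epsilon)/2}\xi_R^{(q-\epsilon)/2}$. The number of
triplets minus $b/2$ is $s+p-\epsilon$. This is even and at least $-1$, hence
nonnegative, so the charges of the triplets can be chosen to add up to $b$. If
$s$ is odd and $b<p+q$, then $p$ or $q$ is at least 2. Lower it by 2, which makes
$s$ even, and multiply the solution by $\rho_L$ or $\rho_R$. If $s$ is odd and
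$b=p+q$, then $p$ and $q$ are odd. Multiply the solution for $(p-1,q-1,b-2)$ by
$(\eta\xi_R)$. For a fermion, take $\ell_L$ if $p$ is odd and $\ell_R$ if $q$ is
odd, and supply the remaining isospin with $(p+q-1)/2$ triplets. The signs of the
charges can be chosen to give any odd $b\le p+q$. This proves Eq.~(\ref{III}).

\medskip\noindent{\it Model IV.}
The previous bound still holds, and $w=\hat p+\hat b/2$ gives $\delta\ge p+b/2$.
For a scalar with $s\le0$, one has $|q-b|\le p$. Then
$\eta^{|q-b|}\rho_L^{(p-|q-b|)/2}$ and $\xi_R^{b/2}$ are the highest components of
multiplets $[p,|q-b|,0]$ and $[0,b,b]$. These are made of different fields, so
their product contains $[p,q,b]$, with $\delta=p+b/2$. For a scalar with $s>0$,
multiply $\eta^p\xi_R^{b/2}\rho_R^\sigma$ by $\lfloor s/2\rfloor$ pairs of
oppositely charged $\xi_R$. This gives $\delta=(p+q)/2+\sigma$.

For a fermion with $s<0$, necessarily $p\ge1$. Multiply $\ell_L$ by the scalar
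solution for $(p-1,q,b-1)$ to get $\delta=p+b/2$. For $s\ge0$, multiply $\ell_R$ by
the scalar solution for $(p,q-1,b-1)$ if $s$ is even, or for $(p,q-1,b+1)$ if $s$
is odd. This gives $\delta=(p+q)/2+1$, and proves Eq.~(\ref{IV}).

\head{Nonlinear Operators}
Below dimension $\min\{d_1,d_3\}$, all operators are even under $X\to-X$. An
operator of the form $X^\dagger{\cal O}$ or $XXX^\dagger{\cal O}^\dagger$ leaves
no dark symmetry, and neither does any odd operator if $X$ is self-conjugate. The
operators constructed below are of these types, so Eq.~(\ref{D}) follows once
$d_3$ is found.

The following fact will be used. Let $p'\le p$ and $q'\le q$ have the same
parities as $p$ and $q$, and let $(p',q')\ne(0,0)$. Then
\begin{equation}
(XX)_{\rm sym}\,X^\dagger\ \hbox{contains the isospins}\ (p'/2,q'/2).\label{three}
\end{equation}
Indeed, the pair $XX$ may be coupled to any integer isospins with
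$|J_L-j_L|\le p'/2$ and $|J_R-j_R|\le q'/2$. It is symmetric if $p+q-J_L-J_R$ is
even, and this can be arranged because one of the two ranges contains consecutive
integers. For fermions, take the pair to be two identical Weyl fields in a Lorentz
scalar, which is symmetric in the gauge indices, and take the third factor from
an independent Weyl field or conjugate.

Let $b>0$. Choose $p'=\max\{\epsilon,b-q\}$ and $q'=b-p'$, and couple
Eq.~(\ref{three}) to the base operator already found for $(p',q',b)$. This gives
\begin{equation}
d_3\le2\Delta+d_1(p',q',b).
\end{equation}
The right side equals the entry of Eq.~(\ref{d3}) in models I and III. It does so
in models II and IV if $p'=\epsilon$, which is the condition $b\le q+1$.

Conversely, the base fields of an odd operator carry $|B-L|\ge b$. Take
$w=\hat b$ in models I and II, where each fermion has excess at least $1/2$. Take
$w=\hat b/2$ in models III and IV, where each has excess at least 1. If $X$ is a
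fermion, there is at least one base fermion. If $X$ is a scalar with $p$ odd,
there is an $SU(2)_L$ doublet among the base fields. In models II to IV this
requires either $\eta$ or a pair of fermions, with excess at least 1. Adding
$3\Delta$ gives the entries of Eq.~(\ref{d3}) as lower bounds.

Let $X$ be a real scalar. The permutation group $S_3$ acts on the couplings of
three spins $j$ to total spin $J$. Its characters $(e,\tau,c)$ at the identity, a
transposition and a three-cycle are
\begin{equation}
J=0:\ (1,(-1)^j,1);\qquad J=\tfrac12:\ (2,0,-1);\qquad J=1:\ (3,-(-1)^j,0),
\end{equation}
where $j$ is an integer, a half-integer and a positive integer respectively. Here
$e$ and $\tau$ count the intermediate spins without and with their exchange signs,
and $c$ is the coefficient of the $SU(2)$ character $\chi_J(g)$ in $\chi_j(g^3)$.
The number of totally symmetric couplings of $X^3$ is
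$(e_Le_R+3\tau_L\tau_R+2c_Lc_R)/6$.

For integer isospins, this shows that a singlet $X^3$ exists exactly when
$j_L+j_R$ is even. For half-integer isospins there is no singlet, but there is one
bidoublet, giving $X^3\eta$. For integer isospins with odd sum, there is one
triplet of the $SU(2)$ whose isospin is odd, giving $X^3\rho_L$ or $X^3\rho_R$.
Dimension four is then impossible, because no base scalar has integer isospins and
$B-L=0$. This proves Eq.~(\ref{d3real}).

Let $X$ be a Majorana fermion. As before, a base fermion and a scalar doublet are
required, so $d_3\ge7$. Equality follows from Eq.~(\ref{three}) with
$(\ell_L\Phi_R)[1,1,0]$ if $p$ is odd, with $(\ell_R\Phi_R)[0,2,0]$ if $q\ge2$ is
even, and in model I with $(\ell_L\Phi_L)[2,0,0]$ if $p\ge2$ is even. If $j_R=0$
and $j_L$ is even, then $(XX)_{\rm sym}X^\dagger$ contains a singlet, which couples
to the singlet in $\ell_R\Phi_R$.

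There remains model II with $j_R=0$ and $j_L$ odd. At dimension seven the base
fields must be $\ell_R\Phi_R$, so the three factors of $X$ form a gauge singlet,
which is totally antisymmetric. Factors of equal chirality are then symmetric in
their spinor indices. The three together have Lorentz type $(3/2,0)$, $(1,1/2)$ or
a conjugate, and cannot couple to one lepton. Dimension eight is attained with
$(\ell_L\eta\Phi_R)[2,0,0]$. This proves Eq.~(\ref{d3maj}).

\head{Nonminimal Extensions}
In the above, $d_1$ grows with the isospins but $D$ does not. This is not special
to $SU(2)$. Let $G$ be any product of $U(1)$ factors and simply connected compact
simple groups, with any finite set of scalars and Weyl fermions. Let $Z$ be the
subgroup of $\hat G=G\times\{1,(-1)^F\}$ which acts trivially on all base fields.
It fixes the field strengths, so it is central and acts on $X$ by a group of
phases $Z(X)$. This group is a dark symmetry at every order, and no vacuum
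expectation value of a base field can break it. That is the familiar
mechanism~\cite{kw}. The new statement is a uniform converse.

\medskip\noindent\emph{There is a number $D_0$, depending on the gauge extension
and on the $U(1)$ charges of $X$, but not on its non-Abelian representation, such
that the dark symmetry at order $D_0$ is exactly $Z(X)$. In particular, either
$D=\infty$ or $D\le D_0$.}

\medskip
If $Z(X)=U(1)$ there is nothing to prove. Otherwise $Z(X)=Z_\nu$, and it suffices
to find an operator of bounded dimension with $\nu$ more factors of $X$ than of
$X^\dagger$. Two standard facts are needed, with $V_\lambda$ denoting the
representation of highest weight $\lambda$.

(i) If $U$ is a faithful representation of a compact group, then every irreducible
representation occurs in a tensor product of copies of $U$ and
$\bar U$~\cite{btd}.

(ii) If $\bigotimes_aV_{\lambda_a}$ and $\bigotimes_aV_{\lambda'_a}$ contain
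singlets, then so does $\bigotimes_aV_{\lambda_a+\lambda'_a}$~\cite{kumar}. By the
Borel--Weil theorem, the singlets are invariant sections of line bundles over a
product of flag manifolds, and the product of two nonzero sections is nonzero.

Let $\omega_i$ be the fundamental weights, and $z$ the order of the center of the
non-Abelian part of $G$. Each $W_i=V_{z\omega_i}$ is a nontrivial representation
of a simple group with trivial center. The representation $W_i\otimes\bar W_i$ of
that group is faithful and self-conjugate, and contains a singlet. By (i), all its
sufficiently high powers contain $\bar W_i$. Hence there is an $m$, depending only
on $G$, such that every $W_i^{\otimes(m+1)}\otimes\bar W_i^{\otimes m}$ contains a
singlet.

Write the highest weight of $X$ as $\lambda=\lambda_0+z\sum_ia_i\omega_i$, with
integers $a_i\ge0$ and all Dynkin labels of $\lambda_0$ between 0 and $z-1$. There
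are finitely many possible $\lambda_0$. Clearly
$V_{\lambda_0}^{\otimes(m+1)}\otimes\bar V_{\lambda_0}^{\otimes m}\otimes
\bar V_{\lambda_0}$ contains a singlet. Now add the weights $z\omega_i$ one at a
time using (ii), with zero weight added in the last factor. The result is
\begin{equation}
V_\lambda^{\otimes(m+1)}\otimes\bar V_\lambda^{\otimes m}\ \supset\ V_{\lambda_0}.
\end{equation}
Thus $2m+1$ factors of an arbitrarily large multiplet can imitate one of finitely
many small ones.

The center acts in the same way on $V_\lambda$ and $V_{\lambda_0}$, so $\nu$ is
fixed by $\lambda_0$, the charges and the spin. The product of $\nu$ such sets of
factors contains $V_{\nu\lambda_0}$, with $\nu$ times the charges and fermion
number of $X$. This representation is trivial under $Z$. By (i) for $\hat G/Z$,
its conjugate occurs in a product of base fields and their conjugates, which may
be chosen once for each $\lambda_0$ and spin. One obtains a list of $N$ fields with
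net $X$ number $\nu$ and a $\hat G$-invariant tensor $T$, where $N$ is bounded
independently of $\lambda$. Add pairs of field strengths if necessary, so that
$N\ge5$.

It remains to show that Bose or Fermi statistics, integration by parts and the
equations of motion do not remove all operators with these fields. Independent
operators correspond to contact amplitudes~\cite{amp}. These are
Lorentz-invariant polynomials in massless helicity spinors, subject to momentum
conservation, with the helicities and exchange symmetries of the fields. The list
has an even number of fermions, so its spinor indices can be paired. Contract each
pair as $\langle i|p_kp_l|j\rangle$, $[i|p_kp_l|j]$ or $\langle i|p_k|j]$, with
$k\ne l$ different from $i$ and $j$, and call the product $A$.

At a generic kinematic point $A\ne0$, and since $N\ge5$ the invariants
$p_i\cdot p_j$ with $i<j$ are all distinct. Some linear combination of them
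therefore takes $N!$ different values when the momenta are permuted. Lagrange
interpolation gives a polynomial $h$ in this combination, of degree below $N!$,
which is 1 at the chosen point and 0 at all its permuted images. Sum $TAh$ over
permutations of identical fields, with signs for fermions. Only one term survives
at the chosen point, so the sum is nonzero. One of its homogeneous parts is then
an independent operator, of dimension at most $4N+2\,N!$. This completes the proof.

The dependence on the Abelian charges cannot be dropped, since the scalar
$(1,b+1,b)$ of model I has $D=b+1$. For semisimple $G$, a single $D_0$ serves for
all multiplets.

As an example, consider $[SU(3)]^3$ with fermions
$(3,3^*,1)+(1,3,3^*)+(3^*,1,3)$ and scalars $(1,3,3^*)$. The singlet and bidoublet
fermions of this model are known to need an imposed symmetry~\cite{ma,kmppz}.
Since $(1,3,3^*)$ occurs both as a scalar and as a fermion, $Z$ does not involve
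$(-1)^F$, and is the diagonal $Z_3$. With the standard electric charge $Q$, it is
generated by $e^{2\pi iQ}$ times a central element of color. It is thus trivial on
any multiplet with a colorless neutral member. No such added multiplet has an
exact dark symmetry, and all of them lose it by a common finite dimension.

\head{Gauge $U(1)$ Extensions}
Consider the SM with gauged $B-L$, three $\nu_R$, the Higgs doublet $H$, and a
singlet scalar $\zeta$ of integer charge $n$. The cases discussed in
Ref.~\cite{ma} are $n=2$ and $n=3$. Let $X$ be colorless, with $Y=0$, integer
isospin $p/2$, and $B-L=b$.

In a colorless product of base fields, the fermions carry an integer $B-L=k$,
which is odd exactly when their number is odd. An operator with net $X$ number
$\nu$ thus requires $\nu b=k+nr$, with $r$ an integer and $k\equiv2\Delta\nu$
modulo 2. Conversely, if this holds, then $X^\nu$ forms a singlet with suitable
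numbers of $\nu_R$, $\zeta$ and $H^\dagger H$, and an operator exists by the
argument just given. The all-order dark symmetry is therefore $Z_\nu$, where $\nu$
is the least positive integer with
\begin{equation}
\nu(b+2\Delta)\in2\mathbb Z\quad(n\ \hbox{even}),\qquad
\nu b\in\mathbb Z\quad(n\ \hbox{odd}).\label{nu}
\end{equation}
It is $U(1)$ if there is no such integer. This is the usual rule for residual
symmetries~\cite{res}. Note that a scalar triplet $\chi$ with $b=n/2$, to which
Ref.~\cite{ma} assigns a $U(1)$, has only $Z_2$ because of
$\chi\chi\zeta^\dagger$. For $n=2,3$ this $Z_2$ is exact.

Fermions with $b=0$ are exactly stable for $n=2$, but not for $n=3$. For any
fermion and $n=2$ or 3,
\begin{equation}
d_1=\frac32+\min_{k+nr=b,\ k\ {\rm odd}}
\Big[\,|r|+\max\Big\{p+\frac{|k|}{2},\ \frac{p+3|k|}{2}\Big\}\Big],\label{BL}
\end{equation}
with $d_1=\infty$ if no such integers exist. To see this, conjugate ${\cal O}$ if
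necessary so that $k>0$. The factors of $\zeta$ contribute at least $|r|$. For the
other fields, $w=\hat p+\hat b/2$ and $w=\hat p/2-Y+3\hat b/2$ have no negative
excess, which gives the lower bound.

If $|k|\ge5$, shifting $k$ by $2n$ toward zero lowers $|k|$ by at least 4 and raises
$|r|$ by at most 2. The minimum is therefore reached with $|k|\le3$. Let
$a=\min\{|k|,p/2\}$, and multiply the highest components
$(\ell_LH)^a\,\nu_R^{|k|-a}\,(H^\dagger H)^{p/2-a}$, each bracket being an
isotriplet, by $|r|$ factors of $\zeta$ or $\zeta^\dagger$. The leptons may be taken
from different families. Exactly one chirality occurs an odd number of times, so
they can be coupled to spin $1/2$. This operator or its conjugate attains
Eq.~(\ref{BL}).

For $n=3$ and $b=0$, Eq.~(\ref{BL}) becomes $d_1=\max\{p+4,\,p/2+7\}$. Any odd
operator needs at least three base fermions and one $\zeta$, so $d_3\ge10$. The
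singlet $S$ and triplet $\Sigma$ of Ref.~\cite{ma} thus have $D=7$ and $D=8$,
through $S\nu_R\nu_R\nu_R\zeta$ and $\Sigma\ell_LH\nu_R\nu_R\zeta$. The same
electroweak triplet which fails at dimension five in model II is protected here
for three more orders.

The other $U(1)$ of Ref.~\cite{ma} is that of the triplet seesaw~\cite{ma02}. Let
$n_1$ and $n_4$ be the charges of the quark and lepton doublets, and
$n_6=(3n_1+n_4)/4\ne0$ that of the seesaw triplet. Subtract $3(n_1-n_4)Y/2$ from
all charges and divide by $n_6$. Then $e_R$ has charge $-1$, the other fermions
have $+1$, the two scalar doublets have 0 and 2, and the scalar singlet has 2. The
even case of Eq.~(\ref{nu}) applies, with $b$ the rescaled charge and the seesaw
triplet in the role of $\nu_R$. Hence $S$ and $\Sigma$ are exactly stable in this
model for all allowed $n_1$ and $n_4$.

\head{Concluding Remarks}
A predestined dark symmetry is either enforced by the gauge center and fermion
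parity, or it is lost by a dimension which no choice of non-Abelian representation
can raise. In the minimal left-right models, Eqs.~(\ref{I})--(\ref{D}) give this
dimension exactly. The ceilings are five for real scalars and eight for
unprotected Majorana fermions. With Higgs doublets, the smallest scalars which
survive dimension five and have a neutral member with $|Y|\le1/2$ are two
$SU(2)_R$ sextets.

Some points are left open. In models II and IV, only a lower bound on $d_3$ is
given when all neutral members have $|Y|\ge1$. The general constant $D_0$ is far
from optimal. Finally, $D$ fixes the order at which decay ceases to be forbidden.
The actual rate, which involves loops when $d_3<d_1$, and the relic abundance
require a separate calculation for each candidate.

\end{document}
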